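# Multiple maxima of the restricted likelihood for smoothing parameters and variance components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoothing parameters and variance components are usually estimated by local optimization of a restricted likelihood, which can have several maxima. This paper bounds how often that happens when the Gaussian mixed model is correct, for a single response vector and an arbitrary design. With one smoothing parameter, the worst case probability is asymptotically $1/(2\sqrt\pi)$ times the standard error of the log smoothing parameter. With any fixed number of variance components, it is at most of order the square root of the largest standard error, up to logarithms of the sample size and of a condition number. The square root cannot be improved for four components, and the condition number cannot be dropped for three. Generalized cross validation and $C_p$ can have of order $n$ local minima on designs where the restricted likelihood is unimodal with probability tending to one.

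## 1 Introduction

This paper concerns the number of maxima of the restricted likelihood (REML; Patterson and Thompson, 1971) in Gaussian linear mixed models, including penalized regression models viewed as mixed models (Wahba, 1985). Standard fitting methods are local (e.g. Harville, 1977; Wood, 2011), so they can only be relied on if there is nothing to find except the global maximum.

Sometimes there is something else. Welham and Thompson (2009) report bimodality for penalized splines, Gross, Drton and Petrović (2012) find it in the one way layout, and Hodges (2013) and Henn and Hodges (2014) examine further cases. Even with two variance components the likelihood equations generically have $2n-3$ complex solutions (Coons, Marigliano and Ruddy, 2020). Lavine, Bray and Hodges (2015) respond with a global search. On the other hand, multiple maxima appear to be uncommon when the model is right, and Reiss and Ogden (2009) give evidence that they are rarer for REML than for generalized cross validation (GCV).

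To our knowledge there is no general bound on their probability. Asymptotic theory provides a consistent root (Miller, 1977; Jiang, 1996) or consistency of the global maximizer (Jiang, 1997), without excluding other maxima. Zwiernik, Uhler and Richards (2017) show that the likelihood of a linear covariance model is concave on a region that probably contains the maximizer. Their argument needs more independent copies of the response vector than it has elements, whereas a mixed model usually supplies one copy.

Here we bound the probability for every design and find its worst case order. Section 2 sets out the model and the results. Section 3 gives the general argument, and section 4 sharpens it for one smoothing parameter. Section 5 contains the examples that give the lower bounds, and section 6 treats GCV.

## 2 The general framework

After the fixed effects have been projected out, the data are an $n$-vector of error contrasts
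$$y\sim N\Big(0,\sum_{j=1}^M\sigma_j^2G_j\Big).$$
The $G_j$ are known, positive semi-definite and linearly independent, with positive definite sum, and $M\ge2$. In penalized regression $G_1=I$, and the smoothing parameters are the ratios $\sigma_1^2/\sigma_j^2$. The true values $\sigma_{0j}^2$ are positive, and $\Sigma_0$ denotes the true covariance matrix. Put
$$\theta_j=\sigma_j^2/\sigma_{0j}^2,\qquad V_j=\sigma_{0j}^2\Sigma_0^{-1/2}G_j\Sigma_0^{-1/2},\qquad z=\Sigma_0^{-1/2}y .$$
Then $\sum_jV_j=I$ and $z\sim N(0,I)$. Up to a constant, minus twice the log restricted likelihood is
$$\ell(\theta)=\log|\Sigma|+z^{\sf T}Kz,\qquad \Sigma=\Sigma_\theta=\sum_j\theta_jV_j,\qquad K=\Sigma^{-1},$$
on $\Theta=\{\theta\ge0:\Sigma_\theta\succ0\}$.

Call $\theta\in\Theta$ *stationary* if $\partial_j\ell\ge0$ and $\theta_j\partial_j\ell=0$ for all $j$, and let $\mathcal N$ be the number of stationary points. Every local maximum of the likelihood is stationary, including those on the boundary. A global maximum exists almost surely (section 3.3). So when $\mathcal N=1$, any stationary point that an algorithm finds is the REML estimate.

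Write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Define
$$\nu=\min_{\|x\|_\infty=1}\Big\|\sum_jx_jV_j\Big\|_F^2 .$$
The Fisher information for the $\log\sigma_j^2$ has elements $\operatorname{tr}(V_jV_k)/2$, so $\sqrt{2/\nu}$ is the largest of their asymptotic standard errors. Note that $\nu\le n$. Since $\|\sum x_jV_j\|\le\|x\|_\infty$,
$$\|E\|\le\nu^{-1/2}\|E\|_F\quad\text{for all }E\in\operatorname{span}(V_1,\dots,V_M).\tag{1}$$
Conditioning is measured by $\varrho\le1$, the smallest positive eigenvalue of any partial sum $V_H=\sum_{j\in H}V_j$.

When $M=2$ we can rotate so that $V_1=\operatorname{diag}(1-a_i)$ and $V_2=\operatorname{diag}(a_i)$, with $0\le a_i\le1$. Set
$$\nu_\lambda=\sum_i(a_i-\bar a)^2 .$$
Then $\sqrt{2/\nu_\lambda}$ is the asymptotic standard error of the log smoothing parameter.

Throughout, $c$ and $C$ are positive absolute constants and $C_M$ depends only on $M$. Their values may change between occurrences.

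**Theorem 1.** *For every design with $M=2$,*
$$\Pr(\mathcal N>1)\le(2\pi\nu_\lambda)^{-1/2}+C\nu_\lambda^{-3/5}.$$
*There are designs with $\nu_\lambda\to\infty$ for which the probability of two or more local maxima is $\{1+o(1)\}(2\pi\nu_\lambda)^{-1/2}$.*

**Theorem 2.** *For every $M$ and every design,*
$$\Pr(\mathcal N>1)\le C_M\{\log(2n/\varrho)\}^{M+2}\,\nu^{-1/4}.$$

**Theorem 3.** *There are sequences of designs with $\nu\ge cn\to\infty$ for which the probability of two or more local maxima is*

*(a) at least $c\nu^{-1/4}$, with $M=4$ and $\varrho\ge cn^{-1/2}$;*

*(b) at least $c$, with $M=3$.*

For example, take an intercept and two crossed random factors, with fixed true variances and any pattern of replication. The smallest positive Laplacian eigenvalue of a graph on $k$ vertices is at least $k^{-2}$ (Mohar, 1991). Applied to the bipartite graph of the design, this gives $\log(1/\varrho)=O(\log n)$. Hence $\Pr(\mathcal N=1)\to1$ whenever $\nu/\log^{20}n\to\infty$.

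## 3 Excluding stationary points in general

Let $D=K-I$ and $q(A)=z^{\sf T}Az-\operatorname{tr}A$. We have $\partial_j\ell=\operatorname{tr}(KV_j)-z^{\sf T}KV_jKz$, so the derivative of $\ell$ in the direction away from the truth is
$$F(\theta)=\sum_j(\theta_j-1)\partial_j\ell=\|Dz\|^2+q(D).$$
At a stationary point,
$$F(\theta)\le0\quad\text{and}\quad z^{\sf T}Kz=n.\tag{2}$$
We show that $\ell$ is strictly convex on the cube $\mathcal C=\{\|\theta-1\|_\infty\le1/2\}$ and that (2) fails outside it. Both steps use a standard chaining bound (after Dudley, 1967), proved in the appendix.

**Lemma 1.** *Let $\mathcal A$ be a set of symmetric matrices with $\|A\|_F\le1$. Suppose that for each $\eta\in(0,1]$ it has a Frobenius $\eta$-net of at most $(H/\eta)^k$ points, where $H\ge e$ and $k\ge1$. Then for $u\ge0$,*
$$\Pr\Big\{\sup_{A\in\mathcal A}|q(A)|>C(k\log H+u)\Big\}\le e^{-u}.$$

### 3.1 Near the truth

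**Lemma 2.** *If $\nu\ge C_M$ then, with probability at least $1-1/\nu$, the function $\ell$ is strictly convex on $\mathcal C$, and $\|Ez\|^2\ge\|E\|_F^2/2$ for all $E\in\operatorname{span}(V_j)$.*

*Proof.* Let $\|E\|_F=1$, $\theta\in\mathcal C$ and $A=KEKEK$. Here $\frac23I\preceq K\preceq2I$. By (1), the matrix $\sqrt\nu A$ is bounded and Lipschitz in Frobenius norm, with absolute constants, as a function of $\theta$ (in sup norm) and $E$ (in Frobenius norm). Lemma 1 with $k=2M$ gives
$$\sup|q(A)|\le C(M+\log\nu)\nu^{-1/2}$$
with the stated probability. The second derivative of $\ell$ in direction $E$ is
$$2z^{\sf T}Az-\operatorname{tr}(KEKE)=\operatorname{tr}\{(2K-I)(K^{1/2}EK^{1/2})^2\}+2q(A)\ge\tfrac4{27}+2q(A)>0 .$$
Taking $\theta=1$, so that $A=E^2$, gives the second claim. ∎

### 3.2 Away from the truth

The mean of $F$ is $\|D\|_F^2$, but $F$ need not concentrate, because a few large eigenvalues can dominate $D$. The following argument shows that $F\le0$ then forces $z$ to be almost orthogonal to one of a short list of fixed vectors.

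**Lemma 3.** *Let $B\ge2$ and $\nu\ge2$. With probability at least $1-C_M\{\log(B\nu)\}^{M+2}\nu^{-1/4}$, we have $F(\theta)>0$ for all $\theta\in\Theta$ with $\|\theta-1\|_\infty\ge1/2$ and $\max_j\theta_j\le B$.*

*Proof.* We may assume that $\nu/\log^4(B\nu)$ exceeds any chosen constant depending on $M$, and we work on the event of Lemma 2.

Let $\Delta=\Sigma-I$ and $R=\|\theta-1\|_\infty\ge1/2$. Since $\|\Sigma\|\le3R$, we have $D^2\succeq\Delta^2/(9R^2)$. Also $\|\Delta\|_F^2\ge\nu R^2$. Hence
$$\|D\|_F^2\ge\nu/9,\qquad\|Dz\|^2\ge\nu/18.\tag{3}$$

Divide the values of $\theta$ in the statement into shells $x/2<\|D\|_F\le x$, where $x\ge\sqrt\nu/3$ is a power of two. Fix a shell and put $t=x^{-1/2}$. Let $\mathcal G$ be the set of $M$-vectors whose elements are powers of two in $[1/x,2B]$, so that $|\mathcal G|\le\{C\log(Bx)\}^M$. For $g\in\mathcal G$, let $w_g$ be a unit eigenvector for the smallest eigenvalue of $\Sigma_g$, and define
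$$f_g(\theta)=\Sigma(\Sigma+tI)^{-1}w_g .$$

On the shell $\|K\|\le2x$, and $\Delta$ lies in a ball of Frobenius radius $Bx$ in a space of dimension $M$. Each of
$$A=D,\qquad A=D^2,\qquad A=x\,f_gf_g^{\sf T}$$
is a $Cx^3$-Lipschitz function of $\Delta$ there. So the matrices $A/(1+\|A\|_F)$ have $\eta$-nets of size $(CBx^4/\eta)^M$. By Lemma 1 and a union bound over $\mathcal G$, with probability at least $1-1/x$ all these matrices satisfy
$$|q(A)|\le\Lambda(1+\|A\|_F),\qquad\Lambda=\Lambda(x)=C_M\log(Bx).\tag{4}$$
The failure probabilities sum over shells to at most $C\nu^{-1/2}$. Our assumption on $\nu$ gives $x\ge24\Lambda$.

Now suppose that $F(\theta)\le0$ somewhere on the shell. By (3) and (4),
$$\nu/18\le\|Dz\|^2\le2\Lambda x.\tag{5}$$
Applying (4) to $D^2$ gives $x^2/4\le3\Lambda x+\Lambda x\|D\|$. Thus $\|D\|\ge1/\mu>1$, where $\mu=8\Lambda/x$. Since $D\succ-I$, the smallest eigenvalue of $\Sigma$ is at most $\mu$.

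Obtain $g\in\mathcal G$ by rounding each $\max(\theta_j,\mu)$ up to a power of two. Then $\Sigma\preceq\Sigma_g\preceq2\Sigma+2\mu I$, and so $w_g^{\sf T}\Sigma w_g\le4\mu$. The inequality $v^2/(v+t)^2\le v/(4t)$ gives
$$\|f_g\|^2\le\mu/t=8\Lambda x^{-1/2}.$$
By (4) it follows that $|f_g^{\sf T}z|\le C\Lambda x^{-1/4}$. Finally $w_g=(1+t)f_g+tDf_g$, so (5) yields
$$|w_g^{\sf T}z|\le2|f_g^{\sf T}z|+t\|f_g\|\|Dz\|\le C\Lambda x^{-1/4}.$$

The $w_g$ are non-random, so this happens for some $g$ with probability at most $C_M\Lambda^{M+1}x^{-1/4}$. By (5), only shells with $x\ge\nu/\{36\Lambda(\nu)\}$ contribute. Summing over them gives at most $C_M\Lambda(\nu)^{M+5/4}\nu^{-1/4}$. ∎

### 3.3 Very large components, and existence

Suppose that $\|z\|^2\le2n$, which fails with probability at most $2/\nu$. Let $\theta$ be stationary, labelled so that $\theta_1\ge\dots\ge\theta_M$, and put $\theta_{M+1}=0$.

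If $\theta_k>0$, set $U=\sum_{j\le k}\theta_jV_j$. Its positive eigenvalues are at least $\varrho\theta_k$. Stationarity gives
$$z^{\sf T}KUKz=\operatorname{tr}(KU)\ge\|U\|/\|\Sigma\|\ge\varrho,$$
and hence $\|UKz\|^2\ge\varrho^2\theta_k$. On the other hand $UKz=z-(\Sigma-U)Kz$, and by (2),
$$\|(\Sigma-U)Kz\|^2\le\theta_{k+1}z^{\sf T}Kz=n\theta_{k+1}.$$
So $\varrho^2\theta_k\le4n+2n\theta_{k+1}$. By induction every stationary point has $\max_j\theta_j\le B=(6n/\varrho^2)^M$.

On the event of Lemma 3 with this $B$, every stationary point lies in $\mathcal C$. On the event of Lemma 2, $\mathcal C$ contains at most one. This proves Theorem 2.

For existence, let $\epsilon$ be the smallest eigenvalue of $\Sigma$ and let $H=\{j:\theta_j>\epsilon/\varrho\}$. Then $V_H$ is singular. The projection $w$ of $z$ onto its null space is almost surely non-zero, for each of the finitely many possible $H$. By Cauchy–Schwarz, $z^{\sf T}Kz\ge\varrho\|w\|^2/\epsilon$, while $\log|\Sigma|\ge n\log\epsilon$. Hence $\ell\to\infty$ as $\epsilon\to0$. Also $\ell\to\infty$ if $\|\theta\|\to\infty$ with $\epsilon$ bounded below. So $\ell$ attains its minimum.

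## 4 A special case: one smoothing parameter

This section proves the upper bound in Theorem 1. We have $n\ge4\nu_\lambda$ and
$$\|x_1V_1+x_2V_2\|_F^2=n\{x_1+(x_2-x_1)\bar a\}^2+(x_2-x_1)^2\nu_\lambda .$$
It follows that $\nu\ge4\nu_\lambda/5$, so Lemma 2 applies. For the rest of the section write $\nu$ for $\nu_\lambda$, assume that it is large, and put $\epsilon=\nu^{-1/5}$.

### 4.1 Reduction to a curve

Let $K=\operatorname{diag}(\kappa_i)$. By (2), a stationary point satisfies
$$W=\sum_iz_i^2\kappa_i(\kappa_i-\bar\kappa)\le0,$$
and the sign of $W$ is unchanged by rescaling $\kappa$.

If the two components of $\theta$ are within a factor $1.1$ of each other and $|\,\|z\|^2/n-1|\le\epsilon$, then $z^{\sf T}Kz=n$ places $\theta$ in $\mathcal C$. Otherwise suppose that $\theta_2>\theta_1$. The opposite case follows on replacing $a_i$ by $1-a_i$. We then have $\kappa_i\propto1/(a_i+\tau)$, where $\tau=\theta_1/(\theta_2-\theta_1)\in[0,10]$.

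Order the coordinates so that $a_1\le\dots\le a_n$, and let $\sum'$ denote summation over $i\ge2$. Scale $\kappa$ so that $\sum'\kappa_i=n-1$. Then $\kappa_i=h/(a_i+\tau)$ for some $h\in[\tau,1+\tau]$. Put $e_i=\kappa_i-1$. These decrease in $i$, with $\sum'e_i=0$, $e_n\ge-1$ and $0\le e_1\le1/\tau$. Direct substitution gives
$$W=(1-1/n)z_1^2\kappa_1e_1-Re_1+Q+L,\tag{6}$$
where
$$Q=\sum\nolimits'z_i^2e_i^2,\qquad L=\sum\nolimits'(z_i^2-1)e_i,\qquad R=\frac1n\sum\nolimits'z_i^2\kappa_i .$$
Let $J=\sum'e_i^2$. Two deterministic facts are needed.

First, if $\tilde\tau<\tau$ then $\tilde\kappa_i/\kappa_i$ decreases in $i$. So over $i\ge2$ the differences $\tilde e_i-e_i$ sum to zero and change sign once, from positive to negative. Therefore $\sum'(\tilde e_i-e_i)e_i\ge0$, that is
$$\sum\nolimits'(\tilde e_i-e_i)^2\le\tilde J-J.\tag{7}$$
Increment bounds of this kind are familiar from ordered linear smoothers (Kneip, 1994).

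Second, define
$$b_i=\frac{\sum_k'a_k}{n-1}-a_i,\qquad\nu'=\sum\nolimits'b_i^2,\qquad m=\frac{\sum'a_ib_i^2}{\nu'} .$$
The quantity $(a_i+\tau)e_i=h-\tau-a_i$ differs from $b_i$ by a constant. Hence $\sum'(a_i+\tau)e_ib_i=\nu'$ and $\sum'(a_i+\tau)e_i^2=\sum'b_ie_i$. By Cauchy–Schwarz,
$$\sum\nolimits'b_ie_i\ge\nu'/(m+\tau).\tag{8}$$
The same identity, with $|h-\tau-a_i|\le1$ and $a_i+\tau\le11$, gives
$$\sum\nolimits'\min(e_i^2,1)\ge\nu'/121.\tag{9}$$
Deleting one coordinate changes the mean of the $a_i$ by $O(1/n)$. So $\nu'=\nu+O(1)$ and $m=m_0+O(\nu^{-1/2})$, where
$$m_0=\sum_ia_i(a_i-\bar a)^2/\nu .$$

### 4.2 The probability bound

Call $\{2,\dots,k\}$ and $\{k,\dots,n\}$, for $2\le k\le n$, *segments*, and let $r=C\log\nu$. The conclusion of Lemma 2 and the following statements hold together with probability at least $1-C\nu^{-3/5}$.

1. $|\,\|z\|^2/n-1|\le\epsilon$ and $\sum'z_i^2b_i^2\le(1+\epsilon)\nu'$. This is Chebyshev's inequality.
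2. For all $\tau$, both $|L|$ and $|\sum'(z_i^2-1)b_ie_i|$ are at most $C\sqrt x\log x$, where $x=\max(J,\nu)$. Indeed, by (7) the vectors $(e_2,\dots,e_n)/\sqrt x$ with $J\le x$ have $\eta$-nets of size $1+\eta^{-2}$, and $|b_i|\le1$. Apply Lemma 1 with $u=\log x$ to each power of two $x\ge\nu$.
3. On every segment of length $k$, the sum of the $z_i^2$ lies between $k/2-r$ and $rk$. This follows by summing Chernoff bounds over $k$.

**The range $J\le\nu^{3/2}$.** Here the errors in statement 2 are at most $\epsilon\nu$. Use $Q\ge(\sum'z_i^2b_ie_i)^2/\sum'z_i^2b_i^2$ and (8) to obtain
$$Q+L\ge(1-C\epsilon)\frac{\nu}{(m+\tau)^2},\qquad R\le1+2\epsilon .$$
If $\tau\ge\epsilon$ then $e_1\le1/\epsilon$, and (6) is positive. If $\tau<\epsilon$ then
$$W\ge(1-\epsilon)z_1^2e_1^2-(1+2\epsilon)e_1+(1-C\epsilon)\frac{\nu}{(m+\epsilon)^2}.$$
This quadratic in $e_1$ is positive unless $|z_1|\le(m_0+C\epsilon)/(2\sqrt\nu)$. That event has probability at most
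$$(m_0+C\epsilon)(2\pi\nu)^{-1/2}.\tag{10}$$

**The range $J>\nu^{3/2}$.** Let $\zeta$ be the smallest average of the $z_i^2$ over a segment. It is independent of $z_1$. Summing $\Pr(\chi_k^2\le sk)\le(es)^{k/2}$ over $k$ gives $\Pr(\zeta\le s)\le C\sqrt s$.

The sequences $\kappa_i$, $(e_i^+)^2$ and $(e_i^-)^2$ are monotone. Summation by parts, with statement 3 and (9), therefore gives
$$R\le r,\qquad Q\ge\zeta J,\qquad Q\ge J/2-r(e_1^2+1),\qquad Q\ge c\nu .$$
If $W\le0$ then (6) implies
$$\tfrac12z_1^2e_1^2+Q\le re_1+C\sqrt J\log J.\tag{11}$$
There are two cases.

- Suppose that $Q\ge\nu^{-1/4}J$. The last term of (11) is then at most $Q/2$, and $Q\ge\nu^{5/4}$. So $|z_1|\le r\nu^{-5/8}$.
- Suppose that $Q<\nu^{-1/4}J$. Then $\zeta<\nu^{-1/4}$ and $J\le8re_1^2$. In particular $e_1\ge\nu^{2/3}$, and the right side of (11) is at most $Ce_1\log^{3/2}e_1$. Since $Q\ge c\nu$, we get $e_1\ge c\nu/\log^{3/2}\nu$, and then $z_1^2\le C\nu^{-1}\log^3\nu$.

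By the independence of $\zeta$ and $z_1$, the two cases together have probability at most $C\nu^{-5/8}\log^{3/2}\nu$.

Replacing $a_i$ by $1-a_i$ replaces $m_0$ by $1-m_0$. The two versions of (10) therefore add to $(2\pi\nu)^{-1/2}+O(\nu^{-7/10})$, and all other terms are $O(\nu^{-3/5})$. This proves the upper bound in Theorem 1.

## 5 Examples with several maxima

### 5.1 Two components

Take $a_1=0$, together with $N$ copies each of $1-\delta$ and $1-3\delta$, where $\delta=N^{-1/4}$. Then $\nu_\lambda\sim2\sqrt N$. In the notation of section 4, $e_i=\pm\delta/(1-2\delta+\tau)$ for $i\ge2$. For non-random $\tau\le1$ it follows that
$$Q+L=\{1+o_p(1)\}\nu_\lambda/(1+\tau)^2,\qquad R=1+o_p(1),$$
and neither quantity involves $z_1$.

At $\tau=1$, equation (6) gives $W>0$ with probability tending to one, whatever the value of $z_1$. At $\tau=1/(2\nu_\lambda)$ we have $e_1\sim2\nu_\lambda$, so
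$$W=\{4+o(1)\}\nu_\lambda^2z_1^2-\{1+o_p(1)\}\nu_\lambda .$$
Hence $W$ is positive at the first value and negative at the second with probability at least $\{1-o(1)\}(2\pi\nu_\lambda)^{-1/2}$.

Let $t=\theta_2/\theta_1=1+1/\tau$. Minimizing over the overall scale leaves $\ell_p(t)=n\log\sum z_i^2\kappa_i-\sum\log\kappa_i$, up to a constant. Differentiation shows that $(t-1)\ell_p'(t)$ has the sign of $W$. On the event above, $\ell_p$ therefore has a local minimum in $[0,2)$. It has another beyond $1+2\nu_\lambda$, since $\ell_p\to\infty$ as $t\to\infty$. This completes the proof of Theorem 1.

### 5.2 Four components

Let the true parameters all be one. Take $N$ independent observations with each of the variances
$$\theta_1,\qquad\theta_1+3\theta_2,\qquad\theta_1+\theta_3,\qquad\theta_1+\theta_4,$$
and write $\ell_0$ for their contribution to $\ell$. Add the pair
$$Y_1=g_2+\eta(g_3-g_4),\qquad Y_2=g_3+g_4,$$
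where the $g_j\sim N(0,\theta_j)$ are independent of each other and of the rest. Here $\eta=\epsilon N^{-1/4}$, with $\epsilon$ a small constant. Then $\nu\ge cN$ and $\varrho\ge c\eta^2$.

Put $s=\theta_3+\theta_4$ and $r=(\theta_3-\theta_4)/s$. Conditioning $Y_1$ on $Y_2$ gives, up to a constant,
$$\ell=\ell_0+\log s+Y_2^2/s+\log v+X,$$
where
$$v=\theta_2+\eta^2s(1-r^2),\qquad X=(Y_1-\eta rY_2)^2/v .$$

With probability at least $c\eta$, the four sample variances are within $CN^{-1/2}$ of their true values, $1\le|Y_2|\le2$, and $|Y_1|\le\eta/2$. Work on this event, with $N$ large. On the boundary of $\mathcal C$ we have $\ell_0\ge\ell_0(1)+cN$, while the other terms are bounded on $\mathcal C$. So $\ell$ has a local minimum inside $\mathcal C$.

For a second minimum, consider the set
$$\theta_2=0,\qquad|\theta_1-9/4|\le\delta,\qquad0<s\le\delta,\qquad|r|<1,$$
with $\delta$ a small constant. Since $9/4>2$, on this set
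$$\partial_3\ell_0,\ \partial_4\ell_0\ge cN,\qquad|\partial_2\ell_0|\le CN,\qquad|\partial_r\ell_0|\le Cs(\sqrt N+Ns).$$
Also $X=Y_2^2(r-r_0)^2/\{s(1-r^2)\}$, where $r_0=Y_1/(\eta Y_2)\in[-\frac12,\frac12]$. So $\ell\to\infty$ as $s\to0$ or $|r|\to1$, and it attains a minimum on the set. The constants below do not depend on $\epsilon$.

For $\delta\le1/32$ we have $-\log(1-r^2)\le1+X/2$, as is seen by treating $|r|\le3/4$ and $|r|>3/4$ separately. Comparing the minimizer with the point obtained by setting $r=r_0$ therefore gives
$$X\le2+Cs(\sqrt N+Ns).$$
At the minimizer $\partial_s\ell\le0$, so $cNs\le4/s+X$. For small $\delta$ these two inequalities give $s\le CN^{-1/2}$ and $X\le C$, and hence $|r|\le3/4$. The equation $\partial_r\ell=0$ now gives $|r-r_0|\le Cs$, so that $X\le Cs\le1/2$.

The average of the four true variances is $9/4$, and $s\to0$, so the minimizer has $\theta_1=9/4+o(1)$. It is thus a local minimum within the face $\theta_2=0$. Moreover
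$$\partial_2\ell=\partial_2\ell_0+(1-X)/v\ge-CN+cN/\epsilon^2>0$$
for small $\epsilon$, so it is a local minimum in $\Theta$. This proves Theorem 3(a).

### 5.3 Three components

Again let the true parameters all be one, and take independent observations. There are $N$ with each of the variances $\theta_1+\theta_2$, $\theta_1+2\theta_2$ and $\theta_1+\theta_3$, which ensures that $\nu\ge cN$. For a large $T$, add one observation with each of the variances
$$\theta_1+T^{-k}\theta_2+T^{k-N-2}\theta_3\qquad(1\le k\le N+1),$$
$$\theta_1+T^{-k-1/2}\theta_2+T^{k-N-3/2}\theta_3\qquad(1\le k\le N).$$
Call the standardized observations in these two groups $z_k$ and $w_k$.

Fix $l\in\{1,\dots,N\}$ and substitute $\theta=(u,\,T^l\xi,\,T^{N+1-l}\zeta)$. Let $\psi(v,z)=\log v+z^2/v$. As $T\to\infty$, the gradient of $\ell$ in $(u,\xi,\zeta)$ converges, uniformly on compact subsets of $(0,\infty)^3$, to the gradient of
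$$p\log\xi+p'\log\zeta+\psi(u+\xi,z_l)+\psi(u+\zeta,z_{l+1})+\psi(u,w_l).$$
Here $p=2N+2(l-1)$ and $p'=N+2(N-l)$, both in $[N,4N]$.

Let $E_l$ be the event that $z_l^2,z_{l+1}^2\in[1,4]$ and $0<|w_l|<1/(120N)$. On $E_l$ consider the box
$$w_l^2/2\le u\le2w_l^2,\qquad1/(20N)\le\xi,\zeta\le5/N .$$
The limiting function has the following derivatives on its faces.

- At $\xi=1/(20N)$, the derivative in $\xi$ is less than $100N^2-100N^2=0$.
- At $\xi=5/N$, it is at least $N^2/5-4N^2/25>0$. The same two signs hold for $\zeta$.
- At $u=w_l^2/2$, the derivative in $u$ is at most $-2/w_l^2+40N<0$.
- At $u=2w_l^2$, it is at least $1/(4w_l^2)-3200N^2>0$.

So for large $T$ the minimum of $\ell$ over the box is interior, and it lies outside $\mathcal C$.

The events $E_l$ with $l$ odd are independent, and each has probability at least $c/N$. Their union has probability at least $c$. Choosing $T=T(N)$ large enough therefore gives a local minimum outside $\mathcal C$ with probability at least $c$. By Lemma 3 with $B=2$, we have $F>0$ on the boundary of $\mathcal C$ with probability tending to one, and then there is also a local minimum inside $\mathcal C$. This proves Theorem 3(b).

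## 6 Comparison with prediction error criteria

Multiple minima of cross validation curves are well documented (Hall and Marron, 1991). For ridge regression, Stephenson et al. (2021) give conditions that exclude them when the spectrum is nearly flat. The next result shows that no bound like Theorem 1 holds for GCV or $C_p$.

Let the $y_i\sim N(0,1+d_i)$ be independent, and let the fitted values be $A_iy_i$, with $A_i=d_i/(d_i+\lambda)$ and $B_i=1-A_i$. The criteria are
$$\mathrm{GCV}=\frac{n\sum B_i^2y_i^2}{(\sum B_i)^2},\qquad C_p=\sum B_i^2y_i^2+2\sum A_i .$$

**Theorem 4.** *Fix $\gamma>1$. Let $d_i=\gamma^{-i}$ for $-p<i\le p$, with $4p$ further $d_i$ equal to zero, so that $n=6p$. There is a $c_\gamma>0$ such that, with probability tending to one, GCV and $C_p$ each have at least $c_\gamma n$ local minima, while the restricted likelihood has one stationary point.*

*Proof.* Here $\nu_\lambda\ge p/5$, so the last claim follows from Theorem 1.

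The derivative of either criterion in $\lambda$ has the sign of
$$\sum A_iB_i^2y_i^2-s^2\sum A_iB_i,$$
where $s^2=1$ for $C_p$ and $s^2=\sum B_i^2y_i^2/\sum B_i$ for GCV. Write $y_i^2=(1+d_i)z_i^2$. For $\lambda\le1$ we have $B_iy_i^2\le z_i^2$, and $B_i=1$ on two thirds of the coordinates. So with probability tending to one, $1/2\le s^2\le2$ for all $\lambda\le1$.

Extend the $z_i$ with $d_i>0$ to an independent standard normal sequence indexed by $\mathbb Z$. Let $\omega_k=\gamma^k/(1+\gamma^k)^2$ and $\omega=\sum_{k\in\mathbb Z}\omega_k$. At $\lambda=\gamma^{-j}$, with $0\le j\le p$, we have $A_iB_i=\omega_{i-j}$. The derivative there is negative if $\sum_{i\in\mathbb Z}\omega_{i-j}z_i^2<1/8$, and positive if $z_j^2>16\omega$.

Choose $l\ge1$ with $17\omega\,\omega_l<1/16$. The event that the first condition holds at $j$ and the second at $j-l$ has positive probability, and it produces a local minimum in $(\gamma^{-j},\gamma^{l-j})$. For $j=l,2l,\dots$ these intervals are disjoint, and the events are shifts of one event in an independent sequence. The ergodic theorem completes the proof. ∎

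## 7 Discussion

With one smoothing parameter, a small standard error is enough to make multiple REML maxima unlikely, whatever the design. With several, the same holds provided that $\nu$ dominates a power of $\log(2n/\varrho)$. In both cases the main danger is a nearly singular covariance matrix whose smallest eigenvector happens to be almost orthogonal to the data. Extra components let the fit rotate that eigenvector, as in section 5.2, and this is what changes the worst case rate from $\nu^{-1/2}$ to $\nu^{-1/4}$.

The results assume that the Gaussian mixed model is correct, so the penalized coefficients are treated as random. They do not cover a fixed regression function that conflicts with its penalty, or Laplace approximate likelihoods for non-Gaussian responses. We have not determined the best exponent for well conditioned designs with exactly three components, or the best power of the logarithm in Theorem 2.

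## Appendix: proof of Lemma 1

For symmetric $A$ and $v\ge1$, Bernstein's inequality for Gaussian quadratic forms gives $\Pr\{|q(A)|>4v\|A\|_F\}\le2e^{-v}$.

For $A\in\mathcal A$, let $A_m$ be a nearest point in the $2^{-m}$-net, with $A_0=0$. The increments $A_m-A_{m-1}$ have norm at most $3\cdot2^{-m}$ and take at most $(2^mH)^{2k}$ values. Apply the inequality to each of them with
$$v_m=2k\log(2^mH)+m+u+1 .$$
The failure probabilities sum to at most $e^{-u}$. Outside the failure events,
$$|q(A)|\le12\sum_{m\ge1}2^{-m}v_m\le C(k\log H+u)$$
for every $A\in\mathcal A$. ∎
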